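\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ff}{\mathbf{f}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\newcounter{para}[section]
\renewcommand{\thepara}{\thesection.\arabic{para}}
\newcommand{\para}{\bigskip\refstepcounter{para}\textbf{\thepara.}\ }
\newcommand{\pf}{\medskip\textbf{Proof.}\ }
\newcommand{\divider}{\bigskip\begin{center}------\end{center}\bigskip}

\title{HOLONOMIC DIVISIBILITY SEQUENCES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\parbox{340pt}{\small\textbf{Abstract.}
We extend the theorem of B\'ezivin, Peth\H{o} and van der Poorten on divisibility sequences to linear recurrences with polynomial coefficients. We show that a holonomic sequence of nonzero integers in which $a_n$ divides $a_{dn}$ for one $d>1$ is, on residue classes, a hypergeometric term times a product of binomials $\gamma^n-\zeta$. We deduce that a holonomic divisibility sequence of at most exponential growth satisfies a recurrence with constant coefficients.}
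\end{center}

\bigskip\bigskip

A sequence of nonzero integers is a \emph{divisibility sequence} if $a_m\mid a_n$ whenever $m\mid n$. The problem of finding all those that satisfy a linear recurrence with constant coefficients goes back to Hall \cite{Ha} and Ward \cite{Wa}. B\'ezivin, Peth\H{o} and van der Poorten \cite{BPP} proved that every such sequence divides a product
$$n^k\prod_i\frac{\alpha_i^n-\beta_i^n}{\alpha_i-\beta_i},$$
and they needed only that $a_n\mid a_{dn}$ for a single $d>1$. Granville \cite{Gr} has since refined this to a classification.

Once the coefficients of the recurrence may be polynomials in $n$, new examples appear, such as $n!$ and its product with the Fibonacci sequence. The two tools of \cite{BPP}, the factorization of exponential polynomials and the Hadamard quotient theorem \cite{vdP}, no longer apply. The solutions have no closed form, and they cannot in general be interpolated $p$--adically when an extreme coefficient of the recurrence has an integer root. The second difficulty also limits what is known about their zeros \cite{BBY} and their quotients \cite{BB}.

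We show that the obvious examples are nevertheless typical. We have not found the question for polynomial coefficients stated in print, and we know of no earlier result on it beyond the constant case.

\divider

Our reference for difference equations is van der Put and Singer \cite{PS}. Let $\Pi=b+q\Z$ be a progression. Consider the ring of $\Qb$--valued sequences on $\Pi$, two sequences being identified if they agree for large $n$. It contains $\Qb(x)$, where $x(n)=n$, and it carries the shift $\sigma\colon n\mapsto n+q$.

\medskip
\textbf{Definition.} For a sequence $f$, let $V_f$ be the $\Qb(x)$--span of $f,\sigma f,\sigma^2f,\dots$. The sequence is \emph{holonomic} if $\dim V_f<\infty$, and \emph{hypergeometric} if $\dim V_f=1$. A \emph{Picard--Vessiot ring} is a ring $\Qb(x)[Y,\det Y^{-1}]$, where $Y$ is an invertible matrix of sequences with $\sigma Y=TY$ and $T\in\GL_r(\Qb(x))$. We call it \emph{connected} if it is a domain.

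\medskip
\textbf{Proposition.} (\cite[Chapters 1, 4]{PS}; for (iv), \cite[\S6]{Sa}.)
\begin{enumerate}
\item[(i)] Finitely many holonomic sequences lie in a common Picard--Vessiot ring. For a suitable $\ell$ this ring becomes connected on every subprogression of step $\ell q$.
\end{enumerate}
Let $R$ be connected, and let $G$ be the group of its automorphisms over $\Qb(x)$ that commute with $\sigma$.
\begin{enumerate}
\item[(ii)] The only $\sigma$--stable ideals of $R$ are $0$ and $R$. The group $G$ is a connected linear algebraic group, and $R\cong\Qb(x)\otimes\Qb[G]$. The functor $M\mapsto\Hom_\sigma(M,R)$ is an anti--equivalence from the tensor category of difference modules generated by $T$ to the representations of $G$. The group of a Picard--Vessiot subring is a quotient of $G$.
\item[(iii)] Restriction to a subprogression is injective on $R$, and its image is a connected Picard--Vessiot ring with the same group. In particular, a finite--dimensional subspace of $R$ that is stable under a power of $\sigma$ is stable under $\sigma$.
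\item[(iv)] The variety $\Spec R$ is smooth and geometrically integral over $\Qb(x)$, and its divisor class group is finite. The units of $R$ are its hypergeometric elements. Modulo $\Qb(x)^\times$ they form the character group of $G$.
\end{enumerate}
We refer to these facts as PV(i)--PV(iv).

\divider

Theorem \ref{main} states that if $a$ is holonomic and $a_n\mid a_{dn}$, then on each residue class to some modulus
$$a_n=H(n)\prod_i(\gamma_i^n-\zeta_i),$$
where $H$ is hypergeometric, the $\gamma_i$ are algebraic and the $\zeta_i$ are roots of unity. Corollary \ref{exp} removes $H$ from divisibility sequences of exponential growth.

Here is an outline in the simplest case. Let $f$ and $g$ satisfy unrelated recurrences of order two, and suppose that $f(n)\mid g(n)$. Regard $(f(n):f(n+1))$ and $(g(n):g(n+1))$ as coordinates on $\mathbb P^1\times\mathbb P^1$. For $t$ values of $j$, the conditions $f(n+j)=g(n+j)=0$ define $t$ points, and a form of degree about $\sqrt t$ passes through all of them. The value of this form is divisible by each $f(n+j)$, and these $t$ numbers are nearly coprime once their obvious common factor is removed. Hence the height of $(f(n):f(n+1))$ is at most about $t^{-1/2}n\log n$. With $t$ a small power of $n$, this is too small for a sequence that is not hypergeometric.

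It follows that $a_n$ shares all its factors, in a Picard--Vessiot ring, with $a_{en}$ for $e=d,d^2,\dots$. But the singularities of the recurrence for $a_{en}$ are invariant under $x\mapsto x+1/e$. A shared factor therefore has no singularities, and this leads back to constant coefficients. The sections below carry this out in every order.

The use of forms that vanish at many points to bound a divisor is in the spirit of Runge's method and of Corvaja and Zannier \cite{CZ}. The lower bound for heights uses the determinant method \cite{BP,HB} at many primes at once, much as Perelli and Zannier \cite{PZ} use congruences. Related questions on heights were studied by Bell, Nguyen and Zannier \cite{BNZ}.

\bigskip
\section{Singularities and slopes}

Let $M$ be a difference module over $\Qb(x)$ of step $q$. If $v$ is a column of basis vectors and $\sigma v=Tv$, then $\sigma^jv=T_jv$, where
$$T_j(x)=T(x+(j-1)q)\cdots T(x+q)\,T(x).$$

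\para\textbf{Singular points} (cf.\ \cite{vH}). A point $\alpha\in\Qb$ is \emph{singular} if, for large $k$, the matrix $T_{2k}(x-kq)$ is not invertible over the local ring at $\alpha$. The set $\Sigma(M)$ of singular points is a finite union of cosets of $q\Z$. It does not depend on the basis, and it does not change when $\sigma$ is replaced by a power. One has
$$\Sigma(M\oplus M')=\Sigma(M)\cup\Sigma(M'),\qquad \Sigma(M^{\otimes k})=\Sigma(M)\quad(k\ge1).$$
The singular points of a subquotient of $M$, or of $\det M$, lie in $\Sigma(M)$. A point $\alpha$ lies in $\Sigma(\End M)$ exactly when no scalar multiple of $T_{2k}(x-kq)$ is invertible over the local ring at $\alpha$.

\para\textbf{Slopes} \cite[Chapter 6]{PS}. Over the field of Puiseux series in $1/x$ there is a basis in which $T$ is block diagonal, with blocks $x^{qs}(C+o(1))$, where $s\in\Q$ and $C$ is constant and invertible. The numbers $s$ are the \emph{slopes} of $M$. They are those of the composition factors of $M$. They add under tensor products, change sign under duality, and do not change when $\sigma$ is replaced by a power. They all vanish if and only if $\sigma$ preserves a lattice over $\Qb[[1/x]]$.

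\para\label{lattice}\textbf{Proposition.}
\begin{enumerate}
\item[(i)] If $\Sigma(M)=\emptyset$, there is a basis in which $T\in\GL_r(\Qb[x])$. If $\Sigma(\End M)=\emptyset$, there is a basis in which $T$ is a scalar multiple of such a matrix.
\item[(ii)] If $\Sigma(M)=\emptyset$ and all slopes vanish, then the solutions of $M$ are $\Qb(x)$--linear combinations of exponentials $\gamma^n$.
\end{enumerate}

\pf (i) Fix a coset of $q\Z$. At a point far to the left take the lattice spanned by $v$ over the local ring, and transport it by $\sigma$ to the other points of the coset. As the coset is not singular, we recover the lattices spanned by $v$ far to the right. Only finitely many lattices have changed in all, so the new ones are the localizations of a free $\Qb[x]$--module preserved by $\sigma$. For the second assertion argue in the same way with lattices up to scalars.

(ii) Together with the lattice at infinity, this module defines a vector bundle on $\mathbb P^1$ with an action of $\sigma$. In a basis that splits the bundle into line bundles, $T$ is block triangular, with polynomial entries and constant diagonal blocks. Solve the system one block at a time. \qed

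\para\label{dilate}\textbf{Dilates.} Let $e\ge1$. The module $M^{(e)}$ with matrix $T_e(ex)$ again has step $q$. If $y(n)$ solves $M$, then $y(en)$ solves $M^{(e)}$. Its slopes are $e$ times those of $M$. Also $\Sigma(M^{(e)})=e^{-1}\Sigma(M)$, so this set is invariant under $x\mapsto x+q/e$.

\bigskip
\section{Zeros}

In Sections 2--4 we fix a connected Picard--Vessiot ring $R$ and change the variable so that $q=1$. Implied constants may depend on $R$ and on the fixed elements of $R$ under discussion.

\para\label{model}\textbf{An integral model.} Let $V\subset R$ be a finite--dimensional $\sigma$--stable subspace, with basis $v=(v_1,\dots,v_r)$ and $\sigma v=Tv$. Let $V^m$ be the span of the monomials of degree $m$ in $v$, and put
$$A=\bigoplus_{m\ge0}V^m,\qquad \rho(m)=\dim V^m .$$
The graded algebra $A$ is geometrically integral by PV(iv). Choose a Gr\"obner basis for the homogeneous relations among the $v_i$. The standard monomials $v^\beta$ of degree $m$ form a basis of $V^m$, and \emph{coordinates} will refer to this basis.

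There are a number field $K$ and a nonzero $\Delta\in\OO_K[x]$ with the following properties, where $\OO=\OO_K[x,1/\Delta]$:
\begin{itemize}
\item $T\in\GL_r(\OO)$;
\item the $\OO$--subalgebra $A_\OO\subset A$ generated by $v$ is free on the standard monomials;
\item all geometric fibres of $A_\OO$ over $\Spec\OO$ are domains \cite[9.7.7]{EGA}.
\end{itemize}
Choose $n_0$ so that for $n\ge n_0$ we have $\Delta(n)\ne0$, the vector $v(n)$ lies in $K^r$ and satisfies the finitely many relations defining $A_\OO$, and $v(n+1)=T(n)v(n)$.

An element $P\in A$ whose coordinates are regular at $n\ge n_0$ then has a value $P(n)$. Evaluation respects sums and products, and $(\sigma P)(n)=P(n+1)$. Thus identities between such elements hold from $n_0$ on, however complicated they are.

\para\textbf{Sizes.} The \emph{size} of a rational function over $K$ is the larger of its degree and the logarithmic height of its vector of coefficients. Consider $m^{O(1)}$ matrices of order $m^{O(1)}$ with entries of size $m^{O(1)}$. Their products, inverses and minors, and their shifts by integers $j\le m^{O(1)}$, again have entries of size $m^{O(1)}$.

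Rewriting monomials of degree $m$ in the standard basis amounts to inverting a triangular matrix of order $m^{O(1)}$ with entries from a fixed finite set. Hence $\sigma$ acts on $V^m$ by a matrix over $\OO$ with entries of size $m^{O(1)}$.

\medskip
The next statement is a difference analogue of Shidlovsky's lemma.

\para\label{zero}\textbf{Proposition.} There is a constant $c_0$ with the following property. Let $m\ge2$, and let $P\in V^m$ be nonzero, with polynomial coordinates of degree at most $D$. Then $P$ does not vanish at $\rho(m)D+m^{c_0}$ consecutive integers $n\ge n_0$.

\pf Let $U$ be the span of the shifts of $P$. It has a basis $P,\sigma P,\dots,\sigma^{u-1}P$ with $u\le\rho(m)$. For $n\ge n_0$, the elements of $U$ with coordinates regular at $n$ form a lattice. Let $U_n$ be its fibre at $n$. The map $\sigma$ induces isomorphisms $U_{n+1}\to U_n$ compatible with evaluation. Evaluation is nonzero on some $U_n$, because $P\neq0$, and hence on all of them.

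If $P(n)=\dots=P(n+u-1)=0$, the elements $P,\dots,\sigma^{u-1}P$ therefore become dependent in $U_n$. So a fixed nonzero $u\times u$ minor of their coordinates vanishes at $n$. The numerator of this minor has degree at most $\rho(m)D+m^{O(1)}$. \qed

\para\label{position}\textbf{Proposition.} Let $f\in R$ and $r=\dim V_f\ge2$. For every $t\ge r$ there is a set $\JJ$ of $t$ integers in $[0,t^{O(1)}]$ such that any $r$ of the elements $\sigma^jf$, $j\in\JJ$, are linearly independent.

\pf We claim that a subspace $W\subset V_f$ of dimension $i<r$ contains $\sigma^jf$ for at most $4J^{1-2^{-i}}$ integers $j\in[0,J]$. This is clear for $i=0$.

Suppose there are $z\ge2$ such integers. As in Szemer\'edi's cube lemma, some difference $k\ge1$ occurs among them at least $z(z-1)/2J$ times. So $W\cap\sigma^{-k}W$ contains at least that many of the $\sigma^jf$. This space is smaller than $W$: otherwise $W$ would be $\sigma$--stable by PV(iii), and so equal to $V_f$. By induction $z(z-1)\le 8J^{2-2^{1-i}}$, and the claim follows.

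Now choose the elements of $\JJ$ one at a time. Each has to avoid at most $t^{r-1}$ proper subspaces, which is possible if $J>(4t^{r-1})^{2^r}$. \qed

\bigskip
\section{A lower bound for heights}

We normalize the absolute values $|\cdot|_w$ of $K$ so that the product formula holds and the Weil height of a point of projective space is $h(y)=\sum_w\log\|y\|_w$.

\para\label{gap}\textbf{Proposition.} Let $V$ be as in \ref{model}, with $r\ge2$, and let $c>0$. For every large $N$ there is an $n\in[N,2N]$ with $h(v(n))>N^{1-c}$.

\pf Suppose not. A change of basis alters the heights by $O(\log N)$, so we may choose the basis freely. We bound the divisibility of one determinant from above in \ref{det}, and from below in \ref{case1} and \ref{case2}.

\para\label{det}\textbf{The determinant.} By PV(iv), $v_2/v_1$ is transcendental over $\Qb(x)$. So $\rho(m)\ge m+1$, and $\rho$ is eventually a polynomial. Put
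$$m=\lceil(\log N)^7\rceil,\qquad D=\lfloor N/2\rho(m)\rfloor,\qquad \Lambda=D\rho(m)\asymp N .$$
Form the matrix with entries $n^iv(n)^\beta$. Its rows are indexed by the integers $N\le n<N+\Lambda+m^{c_0}$. Its $\Lambda$ columns are indexed by $0\le i<D$ and the standard monomials of degree $m$. By Proposition \ref{zero} it has a nonzero minor of order $\Lambda$, which omits $O(m^{c_0})$ rows.

For a prime $\pp$ of $K$, rescale each $v(n)$ so that it is integral and nonzero modulo $\pp$, and let $\nu_\pp\ge0$ be the valuation of the resulting minor. The product formula gives
\begin{equation}\label{upper}
\sum_\pp\nu_\pp\log\mathrm N\pp\ \ll\ m\Lambda N^{1-c}+\Lambda D\log N\ \ll\ \Lambda D\log N .
\end{equation}

\para\label{case1}\textbf{The case $\Sigma(\End V)=\emptyset$.} By Proposition \ref{lattice} we may assume that $T$ is a scalar multiple of a matrix $S\in\GL_r(K[x])$. Fix a prime $\pp\mid p$ at which $S$ and $S^{-1}$ are integral. We can rescale the vectors $v(n)$ to vectors $y(n)$ that are integral and nonzero modulo $\pp$ and satisfy $y(n+1)=S(n)y(n)$.

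Following Skolem, put $\ell=p^2\,|\GL_r(\OO_K/\pp)|$. Fix an integer $n_1$ and write $x=n_1+pz$. The $\ell$--th iterate of $(x,y)\mapsto(x+1,S(x)y)$ acts on polynomials in $z,y$ with $\pp$--integral coefficients, and it is the identity modulo $\pp$. Hence the $k$--th differences of the rows along a residue class modulo $\ell$ are divisible by $\pp^k$.

Passing from the rows to these differences is a unimodular operation, and each $k$ occurs at most $\ell$ times. Every minor of order $\Lambda$ therefore has valuation at least $\Lambda^2/2\ell-\Lambda$. Thus $\nu_\pp\gg\Lambda^2\ge\Lambda Dm$, which contradicts \eqref{upper}.

\para\label{case2}\textbf{The case $\Sigma(\End V)\ne\emptyset$.} Let $\alpha$ be a singular point of $\End V$, and enlarge $K$ to contain it. Fix a large $k$, so that $\Delta(\alpha+j)\ne0$ for all integers $|j|\ge k$. Multiply $T_{2k}(x-k)$ by a power of $x-\alpha$ to obtain a matrix $E(x)$ that is regular and nonzero at $\alpha$. Then $\det E(\alpha)=0$. Put
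$$P=Dm/(\log N)^3,\qquad J=\lfloor P/(\log N)^2\rfloor .$$
Call a prime $\pp$ \emph{good} if it has degree one and norm $p\in[P,2P]$, and divides none of the numbers $\Delta(\alpha\pm j)$ with $k\le j\le k+J$. Each of these numbers has height $O(\log N)$, so it excludes $O(1)$ primes. By the prime ideal theorem there are $\gg P/\log N$ good primes.

Let $\pp$ be good, and let $\bar v(n)$ be the reduction of the projective point $v(n)$. Suppose that $n\equiv\alpha\pmod\pp$. Since $v(n+k)$ is proportional to $E(n)v(n-k)$, one of two things happens:
$$\bar v(n-k)\in\ker E(\alpha)\qquad\text{or}\qquad \bar v(n+k)\in\operatorname{im}E(\alpha)\pmod\pp .$$
Both subspaces are proper. The matrix $T$ is invertible modulo $\pp$ for the $J$ steps on either side. So in the first case for $n'=n-k-j$, and in the second for $n'=n+k+j$, where $0\le j<J$, the point $\bar v(n')$ lies in a hyperplane that depends only on $n'$ modulo $p$. Call these rows \emph{special}. Our minor has
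$$\gg(\Lambda/P)\,J\gg\Lambda/(\log N)^2$$
special rows.

Consider the special rows in one class $n'$ modulo $p$. The factors $n^i$ agree modulo $\pp$. The fibre $\bar A$ of $A_\OO$ at $(\pp,n')$ is a domain, and evaluation at the points $\bar v$ kills the multiples of a nonzero linear form. These rows therefore have rank at most $\rho(m)-\rho(m-1)\ll\rho(m)/m$ modulo $\pp$. All the special rows together have rank
$$\ll P\rho(m)/m=\Lambda/(\log N)^3 .$$
The valuation of a determinant is at least the corank of its reduction, so $\nu_\pp\gg\Lambda/(\log N)^2$. Summing over the good primes,
$$\sum_\pp\nu_\pp\log\mathrm N\pp\gg\Lambda P/(\log N)^2\ge\Lambda D(\log N)^2 .$$
This contradicts \eqref{upper} and completes the proof of Proposition \ref{gap}. \qed

\bigskip
\section{Termwise division}

\para\textbf{Definition.} Let $a,b$ be sequences of nonzero rational numbers on a progression. We write $a\prec b$ if the least common multiple of the denominators of $b(n)/a(n)$ for $n\le N$ is $\exp O(N\log N)$.

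The relation is transitive, and it is preserved by restriction to a subprogression and by dilation. It holds in particular if $a(n)\mid b(n)$ for all $n$.

\para\label{division}\textbf{Theorem.} Let $a,b\in R$ and $a\prec b$. Then $b$ vanishes on every prime divisor of $\Spec R$ on which $a$ vanishes.

\pf Suppose that $a$ vanishes on a prime divisor $Z$ and $b$ does not. By PV(iv), a positive multiple of $Z$ is the divisor of some $f\in R$. Then $a^\kappa=ff'$ for some $\kappa\ge1$ and $f'\in R$. In particular $f(n)\ne0$ for large $n$. As $f$ is not a unit, $r=\dim V_f\ge2$. Put
$$\ff=(f,\sigma f,\dots,\sigma^{r-1}f),\qquad \lambda_w(n)=\log\frac{\|\ff(n)\|_w}{|f(n)|_w}\ge0 ,$$
so that $h(\ff(n))=\sum_w\lambda_w(n)$. We shall contradict Proposition \ref{gap} for $V_f$.

Let $V$ be a finite--dimensional $\sigma$--stable subspace that contains $1$ and generates $R$, with basis $v$. The ideal $I=(f,b^\kappa)$ defines a subset of codimension at least two, possibly empty. Hence the codimension of $I\cap V^k$ in $V^k$ is $O(\rho(k)/k^2)$. The ideal $\bigoplus_k(I\cap V^k)$ of $A$ is finitely generated, so there are $g_1,\dots,g_l\in I$ with
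$$I\cap V^k\subset\sum_ig_iV^k\qquad\text{for all }k .$$

\para\textbf{Local bounds.} Let $N$ be large. A fixed element of $R$ is a coordinate of a vector that is obtained from its initial value by applying matrices $T(n)$, each of height $O(\log n)$. So there are numbers $\mu_w\ge0$ with $\sum_w\mu_w\ll N\log N$ such that, for $N\le n\le3N$,
\begin{equation}\label{local}
\|v(n)\|_w,\ \|\ff(n)\|_w\le e^{\mu_w},\qquad |g_i(n)|_w\le e^{\mu_w}|f(n)|_w\quad(w\text{ finite}).
\end{equation}
For the last inequality write $g_i=B_if+B_i'b^\kappa$ with $B_i,B_i'\in R$. Then $g_i/f=B_i+B_i'f'(b/a)^\kappa$, and $a\prec b$ controls the denominators of $b/a$. Note also that $h(\ff(n))\ll N\log N$.

\para\textbf{An auxiliary element.} Put $t=\lfloor N^\delta\rfloor$ for a small fixed $\delta>0$. The exponents written $O(1)$ below do not depend on $\delta$. Take $\JJ$ as in Proposition \ref{position}.

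The shift preserves $V^k$, so each $\sigma^j(I)\cap V^k$ has codimension $O(\rho(k)/k^2)$. For some $k\ll\sqrt t$ the intersection of these $t$ subspaces is therefore nonzero. We obtain $F\in V^k$, $F\neq 0$, and $C_{ij}\in V^k$ with
\begin{equation}\label{aux}
F=\sum_iC_{ij}\,\sigma^j(g_i)\qquad\text{for every }j\in\JJ .
\end{equation}
This is a linear system for the coordinates of $F$ and the $C_{ij}$. It has $t^{O(1)}$ equations and unknowns, and coefficients of size $t^{O(1)}$. By Cramer's rule we may take all the coordinates in $\OO_K[x]$ and of size $t^{O(1)}$.

For $j\in\JJ$ write $\sigma^j\ff=S_j\ff$. For each $r$--element subset $\mathcal I\subset\JJ$ write $\ff=S_{\mathcal I}\,(\sigma^jf)_{j\in\mathcal I}$, which is possible by the choice of $\JJ$. These matrices have entries of size $t^{O(1)}$, with a common denominator $\Theta\in\OO_K[x]$ of size $t^{O(1)}$.

Let $n_1\in[N,2N]$. Proposition \ref{zero}, applied to $\Theta F$, gives an integer $n\in[n_1,n_1+t^{O(1)}]$ with $\Theta(n)F(n)\ne0$.

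\para\textbf{Each place sees few shifts.} There are $\varepsilon_w\ge0$, with $\sum_w\varepsilon_w\le t^{O(1)}\log N$, such that the operator norms at $w$ of all $S_j(n)$ and $S_{\mathcal I}(n)$ are at most $e^{\varepsilon_w}$. For every $\mathcal I$ and every $j'\in\JJ$ we then have
$$\|\ff(n+j')\|_w\le e^{2\varepsilon_w}\max_{j\in\mathcal I}|f(n+j)|_w .$$
So each $\mathcal I$ contains some $j$ with $\lambda_w(n+j)\le2\varepsilon_w$. In other words, this bound fails for at most $r-1$ elements of $\JJ$, and
\begin{equation}\label{few}
\sum_{j\in\JJ}\lambda_w(n+j)\le(r-1)\max_{j\in\JJ}\lambda_w(n+j)+2t\varepsilon_w .
\end{equation}

\para\textbf{End of the proof.} Let $w$ be finite. By \eqref{local} and \eqref{aux},
$$|F(n)|_w\le e^{(k+1)\mu_w}|f(n+j)|_w\qquad\text{for every }j\in\JJ .$$
Hence
$$\max_{j\in\JJ}\lambda_w(n+j)\le(k+2)\mu_w-\log|F(n)|_w .$$
By the product formula, the sum of $-\log|F(n)|_w$ over the finite places equals the sum of $\log|F(n)|_w$ over the infinite ones. This is at most $O(kN\log N)+t^{O(1)}\log N$. At an infinite place we simply use $\lambda_w(n+j)\le h(\ff(n+j))\ll N\log N$. Summing \eqref{few} over all places, we get
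$$\sum_{j\in\JJ}h(\ff(n+j))\ll\sqrt t\,N\log N+t^{O(1)}\log N .$$

So within distance $t^{O(1)}$ of $n_1$ there is an integer at which the height of $\ff$ is $\ll t^{-1/2}N\log N+t^{O(1)}\log N$. One step changes the height by $O(\log N)$, so a bound of the same form holds at $n_1$. If $\delta$ is small enough, then $h(\ff(n_1))\le N^{1-\delta/3}$ for every $n_1\in[N,2N]$. This contradicts Proposition \ref{gap} and proves Theorem \ref{division}. \qed

\bigskip
\section{Factors shared with dilates}

Let $a$ be a holonomic sequence of nonzero rational numbers, and put $a^{(e)}(n)=a(en)$. Assume that $a\prec a^{(d)}$ for some $d\ge2$. Then $a\prec a^{(e)}$ for every power $e$ of $d$.

Choose a Picard--Vessiot ring containing $a$, and a modulus $q$ such that its restrictions $R_b$ to the classes $b+q\Z$ are connected. Let $M_b$ be a module that defines $R_b$.

\para\label{shared}\textbf{Proposition.} Let $f\in R_b$ divide a power of $a$. Then $\End V_f$ has no singular points, and all its slopes vanish.

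\pf Let $\bar G$ be the Galois group of $\End V_f$. It is connected, and it is the image of the group of $R_b$ in the projective linear group of the solution space of $V_f$.

Let $e$ be a large power of $d$. The sequences $n\mapsto\varphi(en)$ with $\varphi\in R_{eb}$ form a Picard--Vessiot ring $R'$ on $b+q\Z$, which contains $a^{(e)}$. By PV(iii), $R'$ is connected and has the same group $G'$ as $R_{eb}$. Its modules are the dilates $M^{(e)}$ of the modules of $R_{eb}$.

On a suitable subprogression, $R_b$ and $R'$ generate a connected Picard--Vessiot ring $R''$. Let $G''$ be its group, $\Gamma$ the kernel of $G''\to G'$, and $\Gamma^0$ the identity component of $\Gamma$.

\medskip
\emph{The image of $\Gamma$ in $\bar G$ is finite and central.} The group $\Gamma^0$ fixes $a^{(e)}$. Being connected, it fixes each prime divisor of $a^{(e)}$ in $\Spec R''$. By Theorem \ref{division} these include all prime divisors of $f$. Hence $\gamma(f)=u_\gamma f$ with a unit $u_\gamma$, for every $\gamma\in\Gamma^0$.

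The $u_\gamma$ span a finite--dimensional space over $\Qb$, because the $\gamma(f)$ do. The group $G''$ multiplies every unit by constants, so $u_\gamma u_{\gamma'}$ is a constant multiple of $u_{\gamma\gamma'}$. The span is thus a finite--dimensional domain over $\Qb$, and all $u_\gamma$ are constants. So $\Gamma^0$ acts on $f$ and its shifts through one character.

This character is invariant under conjugation by the connected group $G''$. The inclusion $V_f\subset R''$ generates $\Hom_\sigma(V_f,R'')$ as a representation of $G''$. Therefore $\Gamma^0$ acts on this space by scalars. The image $Z$ of $\Gamma$ in $\bar G$ is then finite and normal, hence central, and $\bar G/Z$ is a quotient of $G'$.

\medskip
\emph{There are no singular points.} Decompose $\End V_f=\bigoplus_\chi W_\chi$ according to the characters of $Z$. Each $W_\chi^{\otimes|Z|}$ comes from a representation of $G'$. By \ref{dilate}, the set
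$$\Sigma(\End V_f)=\bigcup_\chi\Sigma\bigl(W_\chi^{\otimes|Z|}\bigr)$$
is invariant under $x\mapsto x+q/e$. It is a finite union of cosets of $q\Z$ and does not depend on $e$. For large $e$ it must be empty.

\medskip
\emph{The slopes vanish.} Let $L$ be the module that corresponds to the Lie algebra of $\bar G$. It does not depend on $e$. This Lie algebra is a quotient of that of $G'$, so $L$ is a subquotient of $(\End M_{eb})^{(e)}$. There are only finitely many modules $M_{eb}$, so the slopes of $L$ are $e$ times numbers from a fixed finite set. For large $e$ they must vanish.

Let $W$ be an irreducible subquotient of $\End V_f$. By Burnside's theorem, the Lie algebra of $\bar G$ generates all endomorphisms of the corresponding representation. So $\End W$ is a subquotient of a sum of tensor powers of $L$, and $W$ has a single slope. The module $\det W$ has rank one and no singular points. It has a constant matrix by Proposition \ref{lattice}(i), so this slope is $0$. \qed

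\para\label{hu}\textbf{Corollary.} On each class $b+q\Z$ one has $a=Hu$, where $H$ is hypergeometric and $u$ is a $\Qb(x)$--linear combination of exponentials.

\pf Let $B\subset R_b$ be generated over $\Qb(x)$ by the exponentials that lie in $R_b$. A hypergeometric element lies in $B$ exactly when its module has no singular points, and this can be tested on any power. So the exponentials give a saturated subgroup of the character group. Hence $B$ is a ring of Laurent polynomials, and $\Spec R_b\to\Spec B$ comes from a surjection onto a torus with connected kernel. Prime elements of $B$ therefore remain prime in $R_b$.

Take a prime divisor of $a$, and an element $f$ whose divisor is a positive multiple of it. By Propositions \ref{shared} and \ref{lattice}(ii), the solutions of $\End V_f$ are combinations of exponentials, so $\bar G$ is a torus. Then $V_f$ is spanned by hypergeometric elements $H_1,\dots,H_r$. The module of each ratio $H_i/H_1$ occurs in $\End V_f$, so these ratios lie in $B$. Thus $f\in H_1B$, and our prime divisor is defined by a prime element of $B$.

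This holds for every prime divisor of $a$. So $a$ is a unit times an element of $B$. \qed

\bigskip
\section{Divisibility sequences}

\para\label{main}\textbf{Theorem on holonomic divisibility sequences.} Let $(a_n)$ be a holonomic sequence of nonzero integers, and let $d\ge2$. Suppose that $a_n\mid a_{dn}$ for all $n$, or more generally that $a\prec a^{(d)}$. Then there is a $q\ge1$ such that on each residue class modulo $q$, for all large $n$,
$$a_n=H(n)\prod_{i=1}^l(\gamma_i^n-\zeta_i).$$
Here $H(n+q)/H(n)$ is a rational function of $n$, the $\gamma_i$ are nonzero algebraic numbers that are not roots of unity, and the $\zeta_i$ are roots of unity. These data may depend on the class.

\pf Apply Corollary \ref{hu}. Replace $q$ by a multiple that kills the torsion of the group generated by the bases of all the exponentials that occur. There are then multiplicatively independent $\eta_1,\dots,\eta_s$ such that, on the class $b$,
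$$a_n=H_b(n)\,u_b(n,\eta_1^n,\dots,\eta_s^n),\qquad u_b\in\Qb[x,X_1^{\pm1},\dots,X_s^{\pm1}].$$
We absorb into $H_b$ the factors of $u_b$ that lie in $\Qb[x]$. The sequences $x$ and $\eta_i^n$ are algebraically independent on every progression.

Apply Theorem \ref{division} to $a\prec a^{(d)}$ in a connected Picard--Vessiot ring that contains $H_b(n)$, $H_{db}(dn)$ and the $\eta_i^n$. Its spectrum maps onto that of $\Qb(x)[X^{\pm1}]$, by PV(ii). So every irreducible factor of $u_b$ divides $u_{db}(dx,X^d)$. In other words, the finite map
$$\Phi(x,X)=(dx,X^d)$$
sends each component of $\{u_b=0\}$ onto a component of $\{u_{db}=0\}$. There are finitely many components in all, so each is eventually periodic under $\Phi$.

We finish by the familiar degree count for invariant hypersurfaces, cf.\ \cite{BPP}. Let $\{\varphi=0\}$ be a component fixed by $\Phi^j$, and put $e=d^j$. The map $\Phi^j$ is an \'etale Galois covering with group $\mu_e^s$. So, up to a unit, $\varphi(ex,X^e)$ is the product of the distinct translates $\varphi(x,\zeta X)$, $\zeta\in\mu_e^s$.

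Comparing degrees in a variable $X_i$ that occurs in $\varphi$, we see that there are exactly $e$ translates. Comparing degrees in $x$ then shows that $\varphi$ does not involve $x$. The stabilizer of $\{\varphi=0\}$ in the torus contains $e^{s-1}$ points of $\mu_e^s$, and the same holds with $e$ replaced by any of its powers. The stabilizer therefore has dimension $s-1$, and the component is a coset $X^c=\zeta$ with $c\in\Z^s\setminus\{0\}$. Invariance gives $\zeta^e=\zeta$, so $\zeta$ is a root of unity.

The components of the preimage under $\Phi$ of such a coset have the same form. So every $u_b$ is a unit times a product of binomials $X^c-\zeta$. \qed

\para\label{exp}\textbf{Corollary.} A holonomic divisibility sequence with $|a_n|\le C^n$ satisfies a linear recurrence with constant coefficients for large $n$.

\pf Fix a class $n=b+qm$, and write $a_n=H(n)u(n)$ as in Theorem \ref{main}, where $u$ is the product of binomials.

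The series $\sum_ma_{b+qm}z^m$ is a $G$--function. By the theorems of Chudnovsky and Katz \cite{DGS}, its minimal differential equation is Fuchsian with rational exponents. The extreme coefficients of the associated recurrence are, up to a shift and a sign of the variable, the indicial polynomials at $0$ and $\infty$. So $\Sigma(V_a)\subset\Q$. The module of $H$ times an exponential is a quotient of $V_a$, so its singular points are rational as well. Hence
$$H(b+qm)=c^m\,S(m)\prod_\theta(\theta)_m^{\,e_\theta}.$$
Here $S\in\Qb(m)$, the symbol $(\theta)_m$ is the rising factorial, $\theta$ runs over finitely many rationals in $(0,1]$, and $e_\theta\in\Z$. Both $\log|a_n|$ and $\log|u(n)|$ are $O(n)$, the latter by Liouville's inequality. So $\sum e_\theta=0$, and the step function
$$\phi(y)=\sum_\theta e_\theta\lfloor y+1-\theta\rfloor$$
has period $1$.

Let $p$ be a large prime that splits completely in a field containing all the data, and that is $1$ modulo the denominators of the $\theta$. Let $\pp\mid p$. The order of each $\gamma_i$ modulo $\pp$ tends to infinity with $p$. So, in any range $m=O(p)$, the valuation of $a_{b+qm}$ at $\pp$ equals $\phi(m/p)$ for all but $o(p)$ values of $m$.

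Put $e=q+1$. Then $a_{b+qm}$ divides $a_{e(b+qm)}=a_{b+q(em+b)}$. Letting $p\to\infty$, we obtain $\phi(y)\le\phi(ey)$ almost everywhere. The two sides have the same integral over $[0,1]$, so they are equal. But $\phi(ey)$ has $e$ times as many jumps in $[0,1)$ as $\phi(y)$. Hence $\phi$ has no jumps, and all $e_\theta$ vanish.

Finally, suppose that $S$ has a pole. For $\pp$ as above choose a large $m$ congruent to this pole modulo $\pp$, with $u(b+qm)$ a unit at $\pp$. This is possible, since the second condition depends only on $m$ modulo $p-1$ and excludes $o(p)$ classes. Then $a_{b+qm}$ is not integral, which is absurd. So $S$ is a polynomial, and $a$ is an exponential polynomial on each class. \qed

\para\textbf{Remark.} Every ingredient of Theorem \ref{main} occurs. If $P\in\Z[x]$ has no positive integer root, then $(2^n-1)\prod_{k\le n}P(k)$ is a holonomic divisibility sequence. The sequence $\lfloor n/2\rfloor!$ shows that residue classes are needed. The sequence $4^n+2^n+1$, which satisfies $a_n\mid a_{2n}$, shows that roots of unity $\zeta_i\ne1$ are needed. Corollary \ref{exp} reduces the case of exponential growth to \cite{BPP,Gr}. For faster growth we have not tried to list the hypergeometric factors $H$ that occur.

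\bigskip

\end{document}
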